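\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{parskip}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\p}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\data}{\mathcal D}
\newcommand{\Relu}{\mathbf{ReLU}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textsc{Quadrics Suffice for the Real Tropical \\ Description of ReLU Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textsc{MSC Classes:} 14T90, 68T07 (Primary); 14P10, 52C45 (Secondary)}
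\footnotetext{\textsc{Keywords:} tropical rational function, semialgebraic set, path vector, classification fan}}

\begin{abstract}
We give a short proof of the theorem of Brandenburg, Loho and Mont\'ufar that the functions computed by a fixed ReLU architecture are represented by a semialgebraic set of bounded degree in a parameter space of tropical rational functions.
After rescaling the network, the sum of the outputs of all neurons is a maximum of path sums, one for each set of neurons.
This identity replaces the recursive construction of the original proof, and the defining inequalities can be read off from it.
It also lowers the degree bound for $L$ layers from $L+1$ to $2$, and uses only $2^H$ terms in the denominator for $H$ hidden neurons.
In addition, we replace the computer calculation behind their theorem on disconnected sublevel sets of the $0/1$-loss by a convexity argument in the plane.
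\end{abstract}

\section{Introduction}

We consider the functions computed by ReLU networks of a fixed architecture, and write each of them as a \emph{tropical rational function}: a maximum of $n$ affine functions minus a maximum of $m$ affine functions.
The coefficients of these affine functions form a vector space $\Theta(d,n,m)$, and we would like to recognize the architecture inside this space by polynomial conditions.

The translation of networks into tropical language was developed in \cite{CM18,ZNL18}.
Brandenburg, Loho and Mont\'ufar \cite[Theorem~3.2]{BLM24} sharpened it to a statement about one architecture at a time.
Their theorem says that the functions computed with $L$ layers of widths $d_1,\dots,d_{L-1},1$ are exactly those represented by some semialgebraic subset of $\Theta(d,n,m)$, where
\begin{equation}\label{eq:old}
\text{the degrees are at most } L+1, \qquad n=2m, \qquad
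\log_2 m\le \sum_{k=1}^{L-1}2^{L-1-k}\prod_{l=k}^{L-1}d_l .
\end{equation}
Their proof is the only earlier one we know.
Following \cite{ZNL18}, it splits each weight matrix into a positive and a negative part and expands the resulting tropical products.
It then carries the coefficients, their degrees and their number through an induction on the depth.
The relations obtained in this way still contain the weights as auxiliary variables, and eliminating variables can in general raise degrees.

Our argument draws on several known ideas.
Products of weights along paths, and their behavior under rescaling, are studied in \cite{NSS15,SG21}.
Path sums also appear in the interpretation of a network as a two-player game \cite{GV25}.
Making a piecewise linear function convex by adding a weighted sum of its intermediate nonlinear terms is the idea behind the decomposition in \cite{GW20}.
The proof of Lemma~\ref{lem:max} adapts the standard verification argument for Markov decision processes \cite{Put94}; similar positive vectors are used for linear complementarity problems \cite{PC85}.
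On the algebraic side, Alexandr and Mont\'ufar \cite{AM25} derive rank conditions on the affine pieces of a network.
Closest to our equations is the work of Finkel, Fu and Wu \cite{FFW26}, who describe such pattern varieties for shallow networks without biases by linear equations and $2\times2$ minors.
These two articles concern Zariski closures, whereas we need an exact description over $\R$ at every depth.

A second theme of \cite{BLM24} is the $0/1$-loss on $\Theta(d,n,m)$.
Its sublevel sets can fail to be strongly connected, and it can have non-global local minima, even for data in general position \cite[Theorem~6.17]{BLM24}.
The proof given there enumerates several hundred cones by computer.
For univariate data, the components of the set of perfect classifiers have since been determined by Xu and Cao \cite{XC26}.

\bigskip

\textbf{Contributions.}
Our main contribution is a self-contained proof of \cite[Theorem~3.2]{BLM24}, including all bounds in \eqref{eq:old}, from two short lemmas of linear algebra.
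The first gives a closed formula for the numerator and the denominator, which is linear in the path products.
The second characterizes path products by quadratic conditions.
No auxiliary variables remain, and the resulting statement is stronger than the original one.
For three hidden layers of width $10$, for instance, \eqref{eq:old} gives degree $5$ and $m\le 2^{4210}$, while we obtain degree $2$ and $m=2^{30}$.
We also prove \cite[Theorem~6.17]{BLM24} by hand, for every prescribed number of mistakes.

\bigskip

\textbf{Overview.}
In Section~\ref{sec:relu} we state the main theorem, derive the closed formula (Section~\ref{sec:formula}), and then find the defining inequalities (Section~\ref{sec:quadrics}).
Section~\ref{sec:loss} treats the $0/1$-loss and uses only the notation of Section~\ref{sec:relu}.

\section{ReLU Networks as Semialgebraic Sets}\label{sec:relu}

In this section we prove the main theorem, with the conventions of \cite{BLM24}.
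Fix $L\ge1$ and positive integers $d=d_0,d_1,\dots,d_{L-1},d_L=1$.
The set $\Relu(d,d_1,\dots,d_{L-1},1)$ consists of all compositions
$\sigma\circ\varphi^{(L)}\circ\dots\circ\sigma\circ\varphi^{(1)}$,
where $\varphi^{(l)}\colon\R^{d_{l-1}}\to\R^{d_l}$ is affine and $\sigma$ applies $\max(0,\cdot)$ to each coordinate.
A point $\theta\in\Theta(d,n,m)\cong\R^{(n+m)(d+1)}$ is a list $(g_1,\dots,g_n,h_1,\dots,h_m)$ of affine functions on $\R^d$, called its \emph{terms}.
It represents the function $\psi(\theta)=\max_i g_i-\max_j h_j$.

\begin{theorem}\label{th:main}
Let $m=2^{d_1+\dots+d_{L-1}}$ and $n=2m$.
There is a finite system of polynomial equations and weak inequalities of degree at most $2$ on $\Theta(d,n,m)$ whose solution set $\mathcal S$ satisfies
\[
\psi(\mathcal S)=\Relu(d,d_1,\dots,d_{L-1},1).
\]
\end{theorem}

This contains \cite[Theorem~3.2]{BLM24}, since $2\le L+1$ and $d_k$ is at most the $k^{\text{th}}$ summand in \eqref{eq:old}.

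\subsection{Summing All Neurons}\label{sec:formula}

We treat all layers at once.
Let $V=V_1\sqcup\dots\sqcup V_L$ be the set of neurons, where $|V_l|=d_l$ and $V_L=\{o\}$.
There is an edge $u\to v$ whenever $u\in V_l$ and $v\in V_{l+1}$.
A \emph{network} is a pair $(W,\beta)$.
Here $W\in\R^{V\times V}$ has $W_{vu}=0$ unless $u\to v$, and $\beta=(\beta_v)_{v\in V}$ is a vector of affine functions on $\R^d$ with $\beta_v$ constant for $v\notin V_1$.
Thus $\beta$ records $\varphi^{(1)}$ and the biases of the later layers, and $W$ records the weights of the later layers.
The outputs $z=(z_v)_{v\in V}$ of the neurons are the functions determined, layer by layer, by
\begin{equation}\label{eq:network}
z=\max(0,\ \beta+Wz),
\end{equation}
and the network computes $z_o$.

Put $\varepsilon=1/(2|V|)$, and call a network \emph{small} if all entries of $W$ lie in $[-\varepsilon,\varepsilon]$.
For $t>0$, dividing $W$ by $t$ and multiplying $\beta_v$ by $t^{L-l}$ for $v\in V_l$ multiplies $z_v$ by $t^{L-l}$, and hence preserves $z_o$.
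Taking $t$ large, we see that
\begin{equation}\label{eq:small}
\Relu(d,d_1,\dots,d_{L-1},1)=\{z_o \mid (W,\beta)\text{ is a small network}\}.
\end{equation}

\begin{definition}[Path Vector]
A \emph{path} is a sequence $\pi=(v_0\to\dots\to v_k)$ of neurons with $k\ge0$. It may start and end in any layer.
The \emph{path vector} $\Phi=(\Phi_\pi)_\pi$ of a network and its \emph{path sums} $\ell_A$, for $A\subseteq V$, are given by the affine functions
\[
\Phi_\pi=W_{v_kv_{k-1}}\cdots W_{v_1v_0}\,\beta_{v_0},
\qquad
\ell_A=\sum_{\pi\subseteq A}\Phi_\pi ,
\]
where $\pi\subseteq A$ means that all neurons of $\pi$ belong to $A$.
\end{definition}

\begin{lemma}\label{lem:max}
Every small network satisfies $\sum_{v\in V}z_v=\max_{A\subseteq V}\ell_A$, and
\begin{equation}\label{eq:formula}
z_o=\max_{A\subseteq V}\ell_A-\max_{A\subseteq V\setminus\{o\}}\ell_A .
\end{equation}
\end{lemma}

\begin{proof}
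Evaluate all functions at a fixed input.
Let $A\subseteq V$, and let $D$ be the diagonal $0/1$-matrix whose ones are indexed by $A$.
By \eqref{eq:network} we have $z\ge D(\beta+Wz)$ coordinatewise, that is,
\[
(I-DW)z\ge D\beta, \qquad\text{with equality if } A=\{v\mid z_v>0\}.
\]
Let $\one$ be the all-ones row vector and put $c=\sum_{k=0}^{L-1}\one(DW)^k$.
Since $(DW)^L=0$, we have $c(I-DW)=\one$.
The entries of $\one(DW)^k$ have absolute value at most $(|V|\varepsilon)^k=2^{-k}$, so every entry of $c$ is at least $1-\frac12-\frac14-\dots=0$.
We may therefore multiply the inequality by $c$, and obtain
\[
\sum_{v\in V}z_v\ \ge\ \sum_{k=0}^{L-1}\one(DW)^kD\beta\ =\ \ell_A ,
\]
again with equality if $A=\{v\mid z_v>0\}$. This proves the first identity.

Now replace $\beta_o$ and the row $o$ of $W$ by zero.
This turns $z_o$ into $0$ and $\ell_A$ into $\ell_{A\setminus\{o\}}$, and leaves the other outputs unchanged.
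The first identity then reads $\sum_{v\ne o}z_v=\max_{A\subseteq V\setminus\{o\}}\ell_A$, and subtracting gives \eqref{eq:formula}.
\end{proof}

\subsection{Recognizing Path Vectors}\label{sec:quadrics}

The terms in \eqref{eq:formula} depend linearly on the path vector, so it remains to describe the set $\mathcal Q$ of path vectors of small networks.
It lies in the vector space $E$ of all families $q=(q_\pi)_\pi$ of affine functions such that $q_\pi$ is constant unless $\pi$ starts in $V_1$.
For $q\in E$ and an edge $u\to v$, put
\[
q^{u}=(q_\pi)_{\pi\text{ ends in }u},
\qquad
q^{uv}=(q_{\pi\to v})_{\pi\text{ ends in }u}.
\]
By listing coefficients, we regard these as real vectors with the same index set.

\begin{lemma}\label{lem:quadrics}
A vector $q\in E$ lies in $\mathcal Q$ if and only if every edge $u\to v$ satisfies
\begin{equation}\label{eq:quadrics}
q^{uv}_i\,q^u_j=q^{uv}_j\,q^u_i \ \text{ for all } i,j,
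\qquad\text{and}\qquad
\|q^{uv}\|_2^2\le\varepsilon^2\,\|q^u\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{eq:quadrics} holds if and only if $q^{uv}=w\,q^u$ for some $w\in[-\varepsilon,\varepsilon]$.
Indeed, for $q^u\ne0$ the equations express proportionality and the inequality bounds the factor, while for $q^u=0$ both statements say that $q^{uv}=0$.
The path vector of a small network has this property with $w=W_{vu}$.
Conversely, choose such a factor $W_{vu}$ for each edge, and put $\beta_v=q_{(v)}$.
This defines a small network, and removing the neurons of a path $\pi$ one at a time from its end gives $q_\pi=\Phi_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The sets $V$ and $V\setminus\{o\}$ have $n$ and $m$ subsets, respectively. We thus have a linear map
\[
\Lambda\colon E\to\Theta(d,n,m),\qquad
\Lambda q=\bigg(\Big(\sum_{\pi\subseteq A}q_\pi\Big)_{A\subseteq V},\ \Big(\sum_{\pi\subseteq A}q_\pi\Big)_{A\subseteq V\setminus\{o\}}\bigg).
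\]
Put $\mathcal S=\Lambda(\mathcal Q)$.
By \eqref{eq:small} and \eqref{eq:formula}, we have $\psi(\mathcal S)=\Relu(d,d_1,\dots,d_{L-1},1)$.

If $A$ is the set of neurons of a path $\pi$, then the term of $\Lambda q$ indexed by $A$ is $q_\pi$ plus a sum over shorter paths.
Hence $\Lambda$ is injective and has a linear left inverse $R$. It follows that
\[
\mathcal S=\{\theta\in\Theta(d,n,m)\mid \theta=\Lambda R\theta \ \text{ and } \ R\theta\in\mathcal Q\}.
\]
The first condition is linear in $\theta$. The second is the system \eqref{eq:quadrics} for $q=R\theta$, which has degree at most $2$ in $\theta$.
\end{proof}

\begin{example}[One Hidden Neuron]
Let $V=\{u,o\}$, and write $w=W_{ou}$ and $b=\beta_o$. For $|w|\le\frac14$, formula \eqref{eq:formula} becomes
\[
\max\big(0,\ b+w\max(0,\beta_u)\big)=\max\big(0,\ \beta_u,\ b,\ \beta_u+b+w\beta_u\big)-\max(0,\beta_u).
\]
The only nonlinear condition defining $\mathcal S$ is that $\ell_{\{u,o\}}-\ell_{\{u\}}-\ell_{\{o\}}$ is a multiple of $\ell_{\{u\}}$ by a factor in $[-\frac14,\frac14]$.
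The rescaling cannot be omitted. For $\beta_u=x$, $b=0$ and $w=-2$, the left side vanishes, while the right side is $\max(0,-x)$.
\end{example}

\begin{remark}[The Number of Terms]
For $L=2$ and $d\ge d_1$, the value $m=2^{d_1}$ is optimal.
Suppose that $\max(0,1-\sum_{i\le d_1}\max(0,x_i))=g-h$, where $g$ and $h$ are maxima of affine functions.
On a small ball around the origin we have $h=g-1+\sum_{i\le d_1}\max(0,x_i)$.
A sum of convex functions is affine on a segment only if every summand is.
Within the ball, points with different sign vectors in $\{+,-\}^{d_1}$ therefore have no maximal term of $h$ in common.
\end{remark}

\section{Local Minima of the 0/1-Loss}\label{sec:loss}

In Section~\ref{sec:relu} we studied a subset of $\Theta(d,n,m)$ determined by an architecture.
We now turn to the subdivision determined by a finite data set $\data\subset\R^d$, each of whose points is marked as positive or negative.

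A \emph{labeling} $\lambda$ assigns to each $\p\in\data$ the index of one of the $n+m$ terms.
The parameters for which the term $\lambda(\p)$ is strictly the largest at $\p$, for all $\p\in\data$, form an open polyhedral cone.
The closures of the nonempty cones of this kind are the maximal cones of the \emph{classification fan} $\Sigma_\data(n,m)$, and we identify them with their labelings.
A \emph{mistake} is a positive point labeled by a term of the denominator, or a negative point labeled by a term of the numerator.

Two maximal cones are \emph{adjacent} if they meet in codimension $1$, and \emph{strong connectivity} refers to the graph of this relation.
Since only full-dimensional cones enter this graph, we regard the \emph{level set} $\Sigma^k_\data(n,m)$ and the \emph{sublevel set} $\Sigma^{\le k}_\data(n,m)$ as the sets of maximal cones with exactly $k$ and at most $k$ mistakes.

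We need two observations.
The first is part of \cite[Theorem~5.13]{BLM24}, and the second appears for $d=1$ in \cite[Theorem~3.4]{XC26}. We include their proofs.

\begin{lemma}\label{lem:labels}
Let $\lambda$ be a maximal cone.
\begin{enumerate}
\item[\textup{(i)}] If all points of $X\subseteq\data$ have label $i$, then so do all points of $\data\cap\conv(X)$.
\item[\textup{(ii)}] Any cone $\lambda'$ adjacent to $\lambda$ differs from it in the label of exactly one point.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed parameters, the inputs at which term $i$ is strictly the largest are described by strict affine inequalities, so they form a convex set. This gives (i).
If $\lambda(\p)=i\ne j=\lambda'(\p)$, then the intersection of the two cones lies in the hyperplane of parameters whose terms $i$ and $j$ agree at $\p$.
The nonzero blocks of its normal vector are $\pm(1,\p)$, so different points give different hyperplanes.
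Two such points would force codimension at least $2$.
\end{proof}

The case $k=1$, $m=2$ of the next statement is the setting of the example in \cite[Theorem~6.17]{BLM24}, and already proves that theorem.

\begin{theorem}\label{th:loss}
For all $k\ge0$ and $m\ge1$ there is a set $\data\subset\R^2$ of $k+6$ marked points in general position with the following properties.
The level set $\Sigma^0_\data(2,m)$ is nonempty, the sublevel set $\Sigma^{\le k}_\data(2,m)$ is not strongly connected, and $\Sigma^k_\data(2,m)$ has a strongly connected component all of whose outside neighbors make $k+1$ mistakes.
\end{theorem}

\begin{proof}
Take the negative points $\mathbf r_1=(-2,0)$ and $\mathbf r_2=(2,0)$, and the two pairs of positive points $X_1=\{(-3,\pm1)\}$ and $X_2=\{(3,\pm1)\}$.
No three of these six points are collinear.
Add a set $Z$ of $k$ positive points in the open square $(-1,1)^2$, preserving this property. Then
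\begin{equation}\label{eq:triangle}
\mathbf r_i\in\conv(X_i\cup\{\p\})\qquad\text{for $i=1,2$ and every positive point }\p\notin X_i .
\end{equation}
Indeed, for $i=1$ the point $\p=(x,y)$ has $x>-1$ and $|y|\le1$.
The ray from $\p$ through $\mathbf r_1$ therefore goes on to meet $\conv(X_1)$ in $(-3,-y/(x+2))$. The case $i=2$ is symmetric.

Let $1,2$ index the terms of the numerator.
Let $\mathcal F$ be the set of maximal cones which label $X_1$ by $1$, label $X_2$ by $2$, and label all other points by terms of the denominator.
These cones make exactly $k$ mistakes, namely on $Z$. The parameters
\[
\max(-x_1,x_1)-\max(\tfrac52,0,\dots,0)
\]
show that $\mathcal F$ is nonempty.

By Lemma~\ref{lem:labels}(ii), passing from a cone in $\mathcal F$ to an adjacent cone changes the label of a single point $\p$.
If $\p$ is positive, then its new label cannot be $i\in\{1,2\}$, because \eqref{eq:triangle} and Lemma~\ref{lem:labels}(i) would force the label of $\mathbf r_i$ to change as well.
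So either $\p$ moves between two terms of the denominator and we stay in $\mathcal F$, or a correctly classified point becomes a mistake.
Hence the strongly connected component in $\Sigma^{\le k}_\data(2,m)$ of a cone of $\mathcal F$ lies in $\mathcal F$.
It is then also a component of $\Sigma^k_\data(2,m)$, and its outside neighbors make $k+1$ mistakes.

Finally, by general position no positive point lies on the line $x_2=0$. For small $\delta>0$, the parameters
\[
\max(-x_2,x_2)-\max(\delta,0,\dots,0)
\]
therefore lie in the interior of a maximal cone without mistakes.
This cone gives different labels to the two points of $X_1$, so it is not in $\mathcal F$.
Thus $\Sigma^{\le k}_\data(2,m)$ has a second component.
\end{proof}

\end{document}
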